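\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[Large deviations for the SYK model]{Spectrum of the SYK model:\\ Large deviations for all $q_n=o(\sqrt n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Tian and Wei \cite{FTD3} proved a \emph{large deviation principle} (LDP) for the normalized empirical measure of eigenvalues of the Gaussian SYK model in the solvable case $q_n=2$, and left the case $q_n\geq3$ open. In this article, we prove the LDP with speed $\binom n{q_n}$ for every fixed $q_n=q$, and for $q_n\to\infty$ with $q_n^2/n\to0$ whenever the exponent of $2$ in $q_n$ has a finite or infinite limit. Some arithmetic condition is necessary, because the rate functions for $q_n\equiv0$ and $q_n\equiv2\pmod 4$ are different. As an application, we find the exponent in the \emph{concentration of measure theorem} of \cite{FTD3} for $q_n^2/n\to0$, exactly for odd $q_n$ and to leading order in the deviation for even $q_n$.
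\end{abstract}
\maketitle

\section{Introduction}

This article is about the probability that the spectrum of the Gaussian SYK model has an atypical shape.

Let $n$ be even, and let $\psi_1,\dots,\psi_n$ be Majorana fermions, i.e., Hermitian matrices of size $L_n=2^{n/2}$ with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. For $R=\{i_1<\dots<i_p\}\subseteq[n]:=\{1,\dots,n\}$, put $\Psi_R=i^{[p/2]}\psi_{i_1}\cdots\psi_{i_p}$. The Gaussian SYK model \cite{MS,SY} is
\begin{equation}\label{syk}
H=\frac1{\sqrt N}\sum_{|R|=q_n}J_R\Psi_R,\qquad N:=\binom n{q_n},
\end{equation}
where the $J_R$ are independent standard real Gaussian variables. For a Hermitian matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_{L_n}$, we write
$$\rho_A:=\frac1{L_n}\sum_i\delta_{\lambda_i},\qquad\text{and}\qquad\rho_n:=\rho_H.$$

We begin with what is known. Feng, Tian and Wei proved that $\rho_n$ has an almost sure limit $\rho_\infty$, determined by $\lim q_n^2/n$ and the parity of $q_n$ \cite{FTD1}, and that linear statistics obey a central limit theorem \cite{FTD2}. If $q_n^2/n\to0$, then $\rho_\infty$ is the standard Gaussian measure for even $q_n$ and $\frac12(\delta_{-1}+\delta_1)$ for odd $q_n$. In \cite{FTD3}, which is the closest work to ours, they proved the LDP for $q_n=2$ from the joint eigenvalue density of Gaussian antisymmetric matrices. For $q_n\geq3$ they obtained the concentration inequality \eqref{old} below. More recently, Benigni and Cipolloni \cite{BC} proved a mesoscopic local law with Gaussian tail bounds for even $q_n\leq n^{1/2-\epsilon}$, and the spectral edge and the free energy were studied in \cite{BKM,He}. To our knowledge, no LDP for $\rho_n$ was known for any $q_n\geq3$.

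From now on $q=q_n\geq1$ has a fixed parity and
\begin{equation}\label{regime}
q_n^2/n\to0.
\end{equation}
The limit $n\to\infty$ may be taken along any infinite set of even integers. We do not treat $q_n$ of order $\sqrt n$ or larger.

\subsection{Large deviations}
Let $M_1(\R)$ be the space of Borel probability measures on $\R$. Its weak topology is metrized by
$$d_{BL}(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|:\ f\text{ is $1$-Lipschitz and }|f|\leq1\Big\}.$$
We say that $\rho_n$ satisfies the LDP with speed $N$ and good rate function $I$ if the sets $\{I\leq a\}$ are compact and
$$\liminf_{n\to\infty}\frac1N\ln\pr(\rho_n\in O)\geq-\inf_OI,\qquad\limsup_{n\to\infty}\frac1N\ln\pr(\rho_n\in F)\leq-\inf_FI$$
for all open $O$ and closed $F$. We write $m_2(\mu)=\int x^2d\mu$ and use the convention $\ln0=-\infty$.

Two objects are needed to state the results. The first is the space of all Hamiltonians of degree $q$,
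$$V_{n,q}=\Big\{A=\sum_{|R|=q}a_R\Psi_R:\ a_R\in\R\Big\},\qquad\|A\|^2=\sum_Ra_R^2=m_2(\rho_A).$$
The orthogonal projection onto a subspace $W\subseteq V_{n,q}$ is denoted by $P_W$. The second is a family of maps $T_s$, $s\geq0$, on $M_1(\R)$. Let $\gamma_s$ be the centered Gaussian measure of variance $s$, and set
\begin{equation}\label{Ts}
T_s\nu=\begin{cases}\nu*\gamma_s,&q\text{ even},\\ \text{the law of }\pm\sqrt{X^2+s},&q\text{ odd},\end{cases}
\end{equation}
where $X$ has law $\nu$ and the sign is uniform and independent of $X$. In both cases $T_s\nu$ is jointly continuous in $(\nu,s)$, we have $m_2(T_s\nu)=m_2(\nu)+s$, and $\rho_\infty=T_1\delta_0$.

In place of an eigenvalue density we use the following deterministic fact. Every Hamiltonian is the sum of a part which carries negligible entropy and a part which acts on the spectrum as $T_s$.

\begin{prop}\label{dec}
Assume \eqref{regime} and let $M,\epsilon>0$. There are an integer $k$ and finite families $\cW_n$ of subspaces of $V_{n,q_n}$, of dimension at most $k$, such that $\ln|\cW_n|=o(N)$ and the following holds. For every $A\in V_{n,q_n}$ with $\|A\|^2\leq M$, there is $W\in\cW_n$ with
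$$d_{BL}\big(\rho_A,\ T_{\|A-P_WA\|^2}\,\rho_{P_WA}\big)\leq\epsilon.$$
\end{prop}

For fixed $q$, let $\cK_q$ be the closure in $M_1(\R)$ of $\{\rho_B:B\in V_{m,q},\ m\geq q\text{ even}\}$, and define
$$s_q(\mu)=\sup\{s>0:\ \mu=T_s\nu\text{ for some }\nu\in\cK_q\},\qquad\sup\emptyset:=0.$$

\begin{thm}\label{fixed}
Let $q_n=q\geq1$ be fixed. Then $\rho_n$ satisfies the LDP in $(M_1(\R),d_{BL})$ with speed $\binom nq$ and good rate function
$$I_q(\mu)=\frac12\big(m_2(\mu)-1-\ln s_q(\mu)\big).$$
\end{thm}

The case $q=2$ is \cite[Theorem 1]{FTD3}, where the speed is $n^2/4\sim N/2$ and the quantities $m_2$ and $s_2$ appear as $x_0$ and $J(x)$. In that case the normal form of antisymmetric matrices parametrizes $\cK_2$. We do not give a parametrization of $\cK_q$ for $q\geq3$.

For growing $q_n$ the rate function becomes more explicit. Let $v(p)$ be the exponent of $2$ in the integer $p$. For an integer $v\geq0$, define
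\begin{equation}\label{Ev}
\cE_v(\nu)=\lim_{\epsilon\to0+}\inf\big\{\|B\|^2:\ B\in V_{m,p},\ v(p)=v,\ d_{BL}(\rho_B,\nu)<\epsilon\big\},
\end{equation}
where the infimum is also over $p$ and even $m\geq p$. Let $\cE_\infty(\nu)=m_2(\nu)$ if $\nu$ has mean zero, and $\cE_\infty(\nu)=+\infty$ otherwise. Finally, let
$$\sigma(\mu)=\sup\{s\geq0:\ \mu=\nu*\gamma_s\text{ for some }\nu\in M_1(\R)\}$$
be the variance of the largest Gaussian factor of $\mu$, and put
$$I_*(\mu)=\frac12\big(m_2(\mu)-1-\ln\sigma(\mu)\big).$$

\begin{thm}\label{growing}
Suppose that $q_n\to\infty$, $q_n^2/n\to0$ and $v(q_n)\to v\in\{0,1,\dots,\infty\}$. Then $\rho_n$ satisfies the LDP in $(M_1(\R),d_{BL})$ with speed $\binom n{q_n}$ and good rate function
$$I^{(v)}(\mu)=\frac12\inf\big\{\cE_v(\nu)+s-1-\ln s:\ s>0,\ T_s\nu=\mu\big\}.$$
This function is infinite unless $\mu$ has mean zero and finite variance. For such $\mu$ we have the following.
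\begin{enumerate}
\item[(a)] If $v=0$, i.e., $q_n$ is odd, then $I^{(0)}(\mu)=\frac12(m_2(\mu)-1)-\ln\dist(0,\supp\mu)$ for symmetric $\mu$, and $I^{(0)}(\mu)=+\infty$ otherwise.
\item[(b)] If $v=1$, i.e., $q_n\equiv2\pmod4$, then $I^{(1)}(\mu)=I_*(\mu)$ for symmetric $\mu$, and $I^{(1)}(\mu)=+\infty$ otherwise.
\item[(c)] If $v=\infty$, then $I^{(\infty)}(\mu)=I_*(\mu)$.
\item[(d)] If $2\leq v<\infty$, then $I^{(v)}(\mu)\geq I_*(\mu)$, with equality for symmetric $\mu$. Moreover, $I^{(v)}$ is finite at some non-symmetric measure.
\end{enumerate}
\end{thm}

All these rate functions vanish only at $T_1\delta_0=\rho_\infty$. Every sequence satisfying \eqref{regime} has a subsequence to which Theorem \ref{fixed} or Theorem \ref{growing} applies. Passing to a subsequence may be necessary. Indeed, suppose that $q_n\to\infty$ satisfies \eqref{regime} and lies infinitely often in each of the classes $0$ and $2$ modulo $4$. By (b), (c), (d) and the uniqueness of rate functions \cite[Lemma 4.1.4]{DZ}, there is no LDP with speed $N$, although $\rho_n$ converges. We have not computed $I^{(v)}$ in closed form at non-symmetric measures when $2\leq v<\infty$, and we do not know whether it equals $I^{(\infty)}$.

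Several ideas in the proof come from elsewhere. Reducing large deviations to a set of gradients of low complexity is due to Chatterjee and Dembo \cite{CD}, and measuring this complexity by Gaussian width is due to Eldan \cite{El}. The energy increment in the proof of Proposition \ref{dec} is that of Frieze and Kannan \cite{FK}. For polynomials of bounded degree in commuting Gaussian variables, decompositions into a structured part and a Gaussian part were developed in \cite{DS,HMP,Jo}. A rate function given by the logarithm of a Gaussian component also appears for projections of the cube in \cite{JKP}. Our main new ingredient is Lemma \ref{width}. The gradients of spectral statistics do not have small Gaussian width, but they do after a radial term is subtracted, and this holds in the whole range \eqref{regime}.

\subsection{Concentration of measure theorem}
Theorem 2 of \cite{FTD3} states that
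\begin{equation}\label{old}
\pr(d_{BL}(\rho_n,\rho_\infty)>a)\leq Ce^{-c(a)N}
\end{equation}
with an unspecified $c(a)>0$. The LDP identifies the exponent. Let $\xi$ be a standard Gaussian variable, and put
$$\kappa=\sup\big\{\e[(\xi^2-1)f(\xi)]:\ f\text{ is $1$-Lipschitz and }|f|\leq1\big\}>0.$$

\begin{thm}\label{cmt}
Let $q_n\geq1$ be any sequence with $q_n^2/n\to0$.
\begin{enumerate}
\item[(a)] If all $q_n$ are odd, then for every $0<a<2$,
$$\lim_{n\to\infty}\frac1N\ln\pr(d_{BL}(\rho_n,\rho_\infty)>a)=-\Big(a+\frac{a^2}2-\ln(1+a)\Big).$$
\item[(b)] There are universal constants $C,a_0>0$ such that, if all $q_n$ are even and $0<a<a_0$, then
$$\limsup_{n\to\infty}\Big|\frac1N\ln\pr(d_{BL}(\rho_n,\rho_\infty)>a)+\frac{a^2}{\kappa^2}\Big|\leq Ca^3.$$
\end{enumerate}
\end{thm}

\section{Decomposition of Hamiltonians for $q_n^2/n\to0$}
In this section we prove Proposition \ref{dec} in two steps. We first construct a seminorm on $V_{n,q}$ which is small at a typical $H$. We then show that every Hamiltonian has small seminorm once its projection onto a suitable subspace is removed.

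\subsection{Notations and basic properties}\label{basic}
Let $\tau=L_n^{-1}\Tr$ and $\|X\|^2=\tau(X^*X)$. This norm is invariant under multiplication by unitary matrices, and $|\tau(XY)|\leq\|X\|\|Y\|$. We use the following consequences of the anticommutation relations.
\begin{enumerate}
\item[(P1)] The $\Psi_R$, $R\subseteq[n]$, are orthonormal Hermitian involutions, and $\Psi_R\Psi_S$ is a unimodular multiple of $\Psi_{R\triangle S}$. Thus the inner product of $V_{n,q}$ is $\langle A,Z\rangle=\tau(AZ)$.
\item[(P2)] For sets of size $q$, we have $\Psi_R\Psi_S=(-1)^{q+|R\cap S|}\Psi_S\Psi_R$. Also, $\tau(\Psi_S\Psi_R\Psi_{R'}\Psi_{S'})$ equals $\pm1$ if $R\triangle S=R'\triangle S'$, and $0$ otherwise.
\item[(P3)] For $A\in V_{n,q}$, the measure $\rho_A$ has mean zero. It is symmetric if $4\nmid q$.
\end{enumerate}
For the symmetry in (P3), note that conjugation by $\Psi_{[n]}$ sends $A$ to $-A$ if $q$ is odd. If $q\equiv2\pmod4$, the linear anti-automorphism fixing every $\psi_j$ preserves $\tau$ and sends $A$ to $(-1)^{q(q-1)/2}A=-A$. In both cases the odd moments vanish.

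In the rest of this section $R,S,R',S'$ are subsets of $[n]$ of size $q$, and $a_R,z_R$ are the coefficients of $A,Z\in V_{n,q}$. At most $Nq^2/n$ sets $R$ meet a given $S$. For $U\subseteq[n]$, let
$$\pi(U)=\frac1N\,\#\{(R,S):R\triangle S=U\}.$$
This is the probability that a uniformly random $R$ contains exactly half of $U$. It vanishes if $|U|$ is odd, and $\pi(U)\leq\binom{2k}k(q/n)^k\leq(4q/n)^k$ if $|U|=2k$. Since $\binom n{2k}\leq n^{2k}/(2k)!$, we get
\begin{equation}\label{sums}
\Sigma_2:=\sum_{U\neq\emptyset}\pi(U)^2\leq e^{4q},\qquad\Sigma_4:=\sum_{U\neq\emptyset}\pi(U)^4\leq\cosh\Big(\frac{16q^2}n\Big)-1.
\end{equation}
Under \eqref{regime}, it follows that $\Sigma_4\to0$ and $\Sigma_2^2/N\leq(e^8q/n)^q\to0$.

\subsection{Some Gaussian estimates}
We call a family of vectors $c(R,S)=(c_j(R,S))_{j\in[n]}\in\R^n$ \emph{admissible} if each has Euclidean norm at most $1$, and
$$c(R,S)=0\quad\text{and}\quad c(R,R)\cdot c(S,S)=0\qquad\text{whenever }R\cap S=\emptyset.$$
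A scalar family is regarded as a family of vectors supported in the first coordinate. Define
$$Q_c(Z)=\sup_{A\in V_{n,q},\ \|A\|\leq1}\ \sum_{j=1}^n\Big\|\sum_{R,S}c_j(R,S)z_Ra_S\Psi_R\Psi_S\Big\|^2.$$

\begin{lem}\label{chaos}
Under \eqref{regime}, $\e Q_c(H)\to0$ uniformly over admissible $c$.
\end{lem}

\begin{proof}
By (P2), $Q_c(H)$ is the operator norm of the real symmetric $N\times N$ matrix
$$G(S,S')=\frac1N\sum_{R,R':\ R\triangle S=R'\triangle S'}w(R,S,R',S')J_RJ_{R'},$$
where $w=(c(R,S)\cdot c(R',S'))\,\tau(\Psi_S\Psi_R\Psi_{R'}\Psi_{S'})\in[-1,1]$. If two of the four sets in a term coincide, so do the other two. Hence $G=G_0+G_1+G_2$ with symmetric summands, where
\begin{itemize}
\item $G_0$ contains the terms with $S=S'$ and $R=R'$;
\item $G_1$ contains the terms with $S\neq S'$ and $\{R,R'\}=\{S,S'\}$;
\item $G_2$ contains the terms with four distinct sets.
\end{itemize}

The matrix $G_0$ is diagonal, and $0\leq NG_0(S,S)\leq\sum_{R\cap S\neq\emptyset}J_R^2$. Since $\e e^{J_R^2/4}=\sqrt2$, Jensen's inequality gives
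$$\e\|G_0\|_{op}\leq\frac4N\ln\sum_S\e e^{NG_0(S,S)/4}\leq\frac{4\ln N}N+\frac{2q^2}n\to0.$$

By admissibility, $|G_1(S,S')|\leq2N^{-1}|J_SJ_{S'}|\,1(S\neq S',\,S\cap S'\neq\emptyset)$. Therefore
$$\e\|G_1\|_{op}^2\leq\sum_{S,S'}\e\,G_1(S,S')^2\leq\frac{4q^2}n\to0.$$

For $G_2$ we use
$$\e\|G_2\|_{op}^4\leq\e\Tr G_2^4=\sum_{S_1,\dots,S_4}\e\prod_{l=1}^4G_2(S_l,S_{l+1}),\qquad S_5:=S_1,$$
and apply Wick's formula to the eight Gaussian variables in each term. There are $105$ pairings. A pairing which matches the two variables of one factor contributes nothing, because $R\neq R'$. Any other pairing defines a loopless $4$-regular multigraph. Its vertices are the four factors, and its edges are the four indices $S_l$ and the four pairs. The contribution of the pairing is, in absolute value, at most $N^{-4}$ times the number of ways to label the edges by sets of size $q$ so that the four labels at each vertex are distinct and have empty symmetric difference.

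In a regular loopless multigraph on four vertices, complementary pairs of vertices are joined by equally many edges. So the graph is described by three multiplicities with sum $4$. Since it is connected, these are $(2,2,0)$, $(2,1,1)$ or $(3,1,0)$ in some order.

\emph{Case $(2,2,0)$.} The graph is a $4$-cycle with doubled edges. The two labels of each doubled edge have the same symmetric difference $U\neq\emptyset$. So there are at most $\sum_{U\neq\emptyset}(N\pi(U))^4=N^4\Sigma_4$ labelings.

\emph{Case $(2,1,1)$.} Number the vertices so that $12$ and $34$ are doubled. Let $X_1,X_2,X_3,X_4$ be the labels of the edges $13,14,23,24$. Then $X_1\triangle X_2=X_3\triangle X_4\neq\emptyset$ is the symmetric difference of the labels on $12$, and $X_1\triangle X_3=X_2\triangle X_4\neq\emptyset$ is that of the labels on $34$. Summing over such $(X_1,\dots,X_4)$ and using the Cauchy--Schwarz inequality, we bound the number of labelings by
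$$N^2\sum\pi(X_1\triangle X_2)\,\pi(X_1\triangle X_3)\leq N^2\sum_{X_1\triangle X_2=X_3\triangle X_4\neq\emptyset}\pi(X_1\triangle X_2)^2=N^4\Sigma_4.$$

\emph{Case $(3,1,0)$.} The two simple edges carry the same label $S$. The number of ways to complete $S$ to an ordered quadruple of distinct sets with empty symmetric difference does not depend on $S$, by permutation symmetry. Hence it is at most $N^{-1}\sum_{U\neq\emptyset}(N\pi(U))^2=N\Sigma_2$. So there are at most $N(N\Sigma_2)^2$ labelings.

Altogether, $\e\|G_2\|_{op}^4\leq105\max(\Sigma_4,\Sigma_2^2/N)$, which tends to $0$ by \eqref{sums}.
\end{proof}

To treat both parities together, define for $t\in\R$
$$\begin{aligned}\chi_\mu(t)&=\textstyle\int e^{itx}d\mu(x),&\beta(t)&=-t^2/2,&&\text{if $q$ is even},\\ \chi_\mu(t)&=\textstyle\int e^{itx^2}d\mu(x),&\beta(t)&=it,&&\text{if $q$ is odd}.\end{aligned}$$
Then $\chi_{T_s\nu}=e^{s\beta}\chi_\nu$. We abbreviate $\chi_A=\chi_{\rho_A}$, and for $A,Z\in V_{n,q}$ we set
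\begin{equation}\label{err}
\Delta_t(A;Z)=\frac d{du}\Big|_{u=0}\chi_{A+uZ}(t)-2\beta(t)\langle A,Z\rangle\chi_A(t).
\end{equation}
By cyclicity of the trace,
\begin{equation}\label{err2}
\Delta_t(A;Z)=\begin{cases}it\,\tau(Ze^{itA})+t^2\langle A,Z\rangle\,\tau(e^{itA}),&q\text{ even},\\ it\,\tau\big((ZA+AZ-2\langle A,Z\rangle)e^{itA^2}\big),&q\text{ odd}.\end{cases}
\end{equation}
This is real-linear in $Z$. For $K\geq1$ we define the seminorm
$$p_K(Z)=\sup\big\{|\Delta_t(A;Z)|:\ |t|\leq K,\ A\in V_{n,q},\ \|A\|\leq K\big\}.$$
By \eqref{err2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{bounded}
p_K(Z)\leq4K^3\|Z\|.
\end{equation}

\begin{lem}\label{width}
Under \eqref{regime}, $\e\,p_K(H)\to0$ for every fixed $K\geq1$.
\end{lem}

\begin{proof}
First let $q$ be odd. By (P2),
$$ZA+AZ-2\langle A,Z\rangle=2\sum_{R,S}c(R,S)z_Ra_S\Psi_R\Psi_S,$$
where $c(R,S)=1(R\neq S,\ |R\cap S|\text{ odd})$ is admissible. So $p_K(Z)\leq2K^2Q_c(Z)^{1/2}$, and Lemma \ref{chaos} applies.

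Now let $q$ be even. We use a fermionic form of the integration by parts behind the Malliavin--Stein method \cite{NP}. For $j\in[n]$, put
$$A_j=\sum_{S\ni j}a_S\Psi_S,\qquad Z_j=\sum_{R\ni j}z_R\Psi_R,\qquad A^{(j)}=\psi_jA\psi_j=A-2A_j.$$
Then $\sum_jZ_j=qZ$ and $\sum_j\|A_j\|^2=q\|A\|^2$. Conjugation by $\psi_j$ preserves $\tau$, exchanges $A$ and $A^{(j)}$, and changes the signs of $A_j$ and $Z_j$. Together with Duhamel's formula, this gives
\begin{align}
\tau(Z_je^{itA})&=\frac12\tau\big(Z_j(e^{itA}-e^{itA^{(j)}})\big)\nonumber\\
&=it\int_0^1\tau\big(Z_je^{iutA}A_je^{i(1-u)tA^{(j)}}\big)\,du.\label{duh}
\end{align}
Let $C_j=Z_jA-A^{(j)}Z_j$. For real $r$ we have
$$Z_je^{irA}-e^{irA^{(j)}}Z_j=i\int_0^re^{i(r-x)A^{(j)}}C_je^{ixA}\,dx,$$
and the right side has norm at most $|r|\|C_j\|$. Thus replacing $Z_je^{iutA}$ by $e^{iutA^{(j)}}Z_j$ changes \eqref{duh} by at most $\frac12t^2\|C_j\|\|A_j\|$. After the replacement, the integrand is $\tau(Z_jA_je^{itA^{(j)}})$. This equals $\tau(Z_jA_je^{itA})$, again by conjugation with $\psi_j$. Summing over $j$, dividing by $q$, and writing $Y=q^{-1}\sum_jZ_jA_j$, we obtain
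\begin{equation}\label{stein}
\big|\tau(Ze^{itA})-it\,\tau(Ye^{itA})\big|\leq\frac{t^2}2\|A\|\Big(\frac1q\sum_j\|C_j\|^2\Big)^{1/2}.
\end{equation}

Next we expand $Y$ and $C_j$. By (P2), for $R\ni j$ we have
$$\Psi_R\Psi_S-(-1)^{1(j\in S)}\Psi_S\Psi_R=\big(1-(-1)^{|(R\cap S)\setminus\{j\}|}\big)\Psi_R\Psi_S.$$
Hence
$$Y-\langle A,Z\rangle=\sum_{R,S}c'(R,S)z_Ra_S\Psi_R\Psi_S,\qquad\frac{C_j}{2\sqrt q}=\sum_{R,S}c''_j(R,S)z_Ra_S\Psi_R\Psi_S,$$
where
$$c'(R,S)=\frac{|R\cap S|}q1(R\neq S),\qquad c_j''(R,S)=\frac{1(j\in R,\ |(R\cap S)\setminus\{j\}|\text{ odd})}{\sqrt q}.$$
Both families are admissible; for $c''$, note that $c''(R,S)$ is supported in $R$. By \eqref{err2} and \eqref{stein},
$$p_K(Z)\leq K^3Q_{c'}(Z)^{1/2}+K^5Q_{c''}(Z)^{1/2},$$
and Lemma \ref{chaos} finishes the proof.
\end{proof}

The next lemma shows that a perturbation with small seminorm acts on the spectrum as $T_s$.

\begin{lem}\label{ode}
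For all $M,\epsilon>0$ there is $K\geq\max(1,\sqrt{2M})$, independent of $n$ and $q$, with the following property. If $B,Z\in V_{n,q}$ satisfy
$$\|B\|^2+\|Z\|^2\leq M,\qquad p_K(Z)+2K^2|\langle B,Z\rangle|\leq1/K,$$
then $d_{BL}(\rho_{B+Z},T_{\|Z\|^2}\rho_B)\leq\epsilon$.
\end{lem}

\begin{proof}
Fix the parity of $q$. Let $\mathcal C$ be the compact set of measures with $m_2\leq2M$, which are also required to be symmetric if $q$ is odd. A measure in $\mathcal C$ is determined by its function $\chi$. We claim that for all large $K$, if $\mu,\mu'\in\mathcal C$ and $|\chi_\mu-\chi_{\mu'}|\leq1/K$ on $[-K,K]$, then $d_{BL}(\mu,\mu')\leq\epsilon$. Otherwise, a limit of counterexamples with $K\to\infty$ would give two different measures in $\mathcal C$ with the same $\chi$. Fix $K\geq\max(1,\sqrt{2M})$ such that the claim holds for both parities.

Let $s=\|Z\|^2$, $|t|\leq K$ and $y(u)=\chi_{B+uZ}(t)$. For $0\leq u\leq1$ we have $\|B+uZ\|\leq K$, so \eqref{err} gives
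$$y'(u)=2\beta(t)su\,y(u)+r(u),\qquad|r(u)|\leq p_K(Z)+2K^2|\langle B,Z\rangle|\leq1/K.$$
Since $\operatorname{Re}\beta(t)\leq0$, it follows that
$$|y(1)-e^{s\beta(t)}y(0)|=\Big|\int_0^1e^{s\beta(t)(1-u^2)}r(u)\,du\Big|\leq1/K.$$
Both $\rho_{B+Z}$ and $T_s\rho_B$ belong to $\mathcal C$, by (P3) and \eqref{Ts}. So the claim applies to them.
\end{proof}

\subsection{Proof of Proposition \ref{dec}}
Take $K$ from Lemma \ref{ode}. Let $\cD\subset V_{n,q}$ be the set of vectors representing the linear functionals
$$Z\mapsto\operatorname{Re}\big(\omega\Delta_t(A;Z)\big),\qquad\omega\in\mathbb C,\ |\omega|=1,\quad|t|\leq K,\quad\|A\|\leq K.$$
Then $p_K(Z)=\sup_{D\in\cD}\langle D,Z\rangle$, and $\|D\|\leq4K^3$ on $\cD$ by \eqref{bounded}. Let $\cD'$ be a maximal $\delta$-separated subset of $\cD$, where $\delta=1/(2K^2)$.

Sudakov's inequality \cite[Theorem 3.18]{LT} states that a $\delta$-separated set $\cD'$ in a Euclidean space satisfies $\delta\sqrt{\ln|\cD'|}\leq C\,\e\max_{D\in\cD'}\langle D,g\rangle$, where $g$ is a standard Gaussian vector and $C$ is universal. We take $g=\sqrt NH$. By Lemma \ref{width},
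$$\ln|\cD'|\leq C^2\delta^{-2}N\big(\e\,p_K(H)\big)^2=o(N).$$
Let $k=\lceil64K^8M\rceil$, and let $\cW_n$ consist of the spans of at most $k$ elements of $\cD'$. Then $\ln|\cW_n|\leq k\ln(1+|\cD'|)=o(N)$.

Given $A$ with $\|A\|^2\leq M$, start from $W_0=\{0\}$ and put $Z^l=A-P_{W_l}A$. If $p_K(Z^l)>1/K$, then there is $D\in\cD'$ with
$$\langle D,Z^l\rangle>1/K-\delta\|Z^l\|\geq1/(2K).$$
In that case we set $W_{l+1}=W_l+\R D$, so that
$$\|Z^{l+1}\|^2\leq\|Z^l\|^2-\frac{\langle D,Z^l\rangle^2}{\|D\|^2}\leq\|Z^l\|^2-\frac1{64K^8}.$$
The process stops after at most $k$ steps, at some $W\in\cW_n$ with $p_K(A-P_WA)\leq1/K$. Lemma \ref{ode}, applied to the orthogonal vectors $B=P_WA$ and $Z=A-P_WA$, completes the proof.\qed

\section{Large deviation principle for $q_n^2/n\to0$}
We first prove the LDP under the assumption that the cost of realizing a spectrum in $V_{n,q_n}$ has a limit. We then verify this assumption for fixed and for growing $q_n$. Throughout, $h(s)=s-1-\ln s$.

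\subsection{LDP with an auxiliary cost function}

\begin{prop}\label{aux}
Assume \eqref{regime}, and let $\cE:M_1(\R)\to[0,+\infty]$ satisfy the following.
\begin{enumerate}
\item[(E1)] If $B_n\in V_{n,q_n}$ and $\rho_{B_n}\to\nu$ along a subsequence, then $\liminf\|B_n\|^2\geq\cE(\nu)$ along that subsequence.
\item[(E2)] If $\cE(\nu)<\infty$, there are $B_n\in V_{n,q_n}$ with $\rho_{B_n}\to\nu$ and $\|B_n\|^2\to\cE(\nu)$.
\end{enumerate}
Then $\rho_n$ satisfies the LDP with speed $N$ and good rate function
\begin{equation}\label{rate}
I(\mu)=\frac12\inf\{\cE(\nu)+h(s):\ s>0,\ T_s\nu=\mu\}.
\end{equation}
\end{prop}

The proof has three parts.

\subsubsection{Compactness}
Since $m_2$ is lower semicontinuous, (E2) gives $\cE\geq m_2$. The function $\cE$ is also lower semicontinuous. Indeed, let $\nu_j\to\nu$ with $\cE(\nu_j)<\infty$. By (E2), there are $n_1<n_2<\cdots$ and $B_{n_j}$ with $d_{BL}(\rho_{B_{n_j}},\nu_j)\leq1/j$ and $\|B_{n_j}\|^2\leq\cE(\nu_j)+1/j$. Then (E1) gives $\cE(\nu)\leq\liminf\cE(\nu_j)$.

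It follows that $\cE(\nu)+h(s)$ has compact level sets in $M_1(\R)\times(0,\infty)$. Since $(\nu,s)\mapsto T_s\nu$ is continuous, a finite infimum in \eqref{rate} is attained. The level sets of $I$ are therefore continuous images of compact sets, so $I$ is good.

\subsubsection{Lower bound}
Let $O$ be open, and suppose that $T_s\nu\in O$ with $s>0$ and $\cE(\nu)<\infty$. Take $B_n$ from (E2), and let $\widetilde H=B_n+\sqrt sH$. In probability, we have $\|H\|^2\to1$, $\langle B_n,H\rangle\to0$ and, by Lemma \ref{width}, $p_K(H)\to0$ for every $K$. Hence $\|\widetilde H\|^2\to\cE(\nu)+s$ in probability. By Lemma \ref{ode} and the continuity of $T$, also $\rho_{\widetilde H}\to T_s\nu$ in probability.

Comparing the Gaussian densities of $H$ and $\widetilde H$ on $V_{n,q}$, we get
$$\pr(\rho_n\in O)=\e\Big[1(\rho_{\widetilde H}\in O)\exp\Big(-\frac N2\big(\|\widetilde H\|^2-\|H\|^2-\ln s\big)\Big)\Big].$$
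For every $\delta>0$, with probability tending to $1$ the integrand is at least $e^{-N(\cE(\nu)+h(s)+\delta)/2}$. Letting $\delta\to0$ and optimizing over $(\nu,s)$ gives the lower bound.

\subsubsection{Upper bound}
Let $F$ be closed and nonempty. For $\epsilon>0$, define
$$b_n(\epsilon)=\frac12\inf\big\{\|B\|^2+h(s):\ B\in V_{n,q_n},\ s>0,\ d_{BL}(T_s\rho_B,F)\leq\epsilon\big\}.$$
Fix $M>1$, and take $k$ and $\cW_n$ from Proposition \ref{dec}. For $W\in\cW_n$, put
$$\Lambda_W=\frac12\Big(\|P_WH\|^2+h\big(\|H-P_WH\|^2\big)\Big).$$
If $\rho_n\in F$ and $\|H\|^2\leq M$, then Proposition \ref{dec} gives $\Lambda_W\geq b_n(\epsilon)$ for some $W\in\cW_n$. The Chernoff bound for the chi-square distribution gives $\pr(\|H\|^2>M)\leq e^{-Nh(M)/2}$. Thus, for $0<\theta<1$,
\begin{equation}\label{union}
\pr(\rho_n\in F)\leq e^{-Nh(M)/2}+e^{-\theta Nb_n(\epsilon)}\sum_{W\in\cW_n}\e e^{\theta N\Lambda_W}.
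\end{equation}

Let $j=\dim W\leq k$. Then $N\|P_WH\|^2$ and $N\|H-P_WH\|^2$ are independent chi-square variables with $j$ and $N-j$ degrees of freedom. Write $x=N/2$ and $y=(1-\theta)N/2$. For large $n$, direct integration gives
$$\e e^{\theta N\Lambda_W}=(1-\theta)^{-j/2}\cdot\frac{x^{x-j/2}e^{-x}}{\Gamma(x-j/2)}\cdot\frac{\Gamma(y-j/2)}{y^{y-j/2}e^{-y}}.$$
By Stirling's formula this is $e^{o(N)}$, uniformly in $j\leq k$. We insert this and $\ln|\cW_n|=o(N)$ into \eqref{union}. Letting $n\to\infty$, then $M\to\infty$ and $\theta\to1$, and finally $\epsilon\to0$, we obtain
$$\limsup_{n\to\infty}\frac1N\ln\pr(\rho_n\in F)\leq-b,\qquad b:=\lim_{\epsilon\to0+}\liminf_{n\to\infty}b_n(\epsilon).$$

It remains to show that $b\geq\inf_FI$, and we may assume $b<\infty$. Along a subsequence, there are $B_n\in V_{n,q_n}$ and $s_n>0$ with
$$d_{BL}(T_{s_n}\rho_{B_n},F)\to0,\qquad\limsup\big(\|B_n\|^2+h(s_n)\big)\leq2b.$$
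The measures $\rho_{B_n}$ are tight, and $s_n$ stays in a compact subset of $(0,\infty)$. So we may assume that $\rho_{B_n}\to\nu$ and $s_n\to s>0$. Then $T_s\nu\in F$, and $\cE(\nu)+h(s)\leq2b$ by (E1). This proves Proposition \ref{aux}.\qed

\subsection{Proof of Theorem \ref{fixed}}
Bonami's lemma \cite[Section 9.1]{OD} states that $\e f^4\leq9^q(\e f^2)^2$ for every multilinear polynomial $f$ of degree at most $q$ in independent uniform signs $x_i$. For $B=\sum b_R\Psi_R\in V_{m,q}$, property (P2) therefore gives
\begin{equation}\label{bonami}
\tau(B^4)\leq\sum_{R\triangle S=R'\triangle S'}|b_Rb_Sb_{R'}b_{S'}|=\e\Big(\sum_R|b_R|\prod_{i\in R}x_i\Big)^4\leq9^q\|B\|^4.
\end{equation}
By the Paley--Zygmund inequality, $\rho_B(\{x:x^2\geq\|B\|^2/2\})\geq9^{-q}/4$. Hence, if $B_j\in V_{m_j,q}$ and $\rho_{B_j}\to\nu$, tightness forces $\|B_j\|$ to be bounded. By \eqref{bonami} the fourth moments are then bounded, so $\|B_j\|^2\to m_2(\nu)<\infty$.

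Let $\cE=m_2$ on $\cK_q$ and $\cE=+\infty$ elsewhere. We have just proved (E1). For $m\leq n$, the natural inclusion $V_{m,q}\subseteq V_{n,q}$ preserves $\rho_B$. So every $\nu\in\cK_q$ is a limit of measures $\rho_{B_n}$ with $B_n\in V_{n,q}$, and (E2) follows as well. Finally, if $\mu=T_s\nu$, then
\begin{equation}\label{cost}
m_2(\nu)+h(s)=m_2(\mu)-1-\ln s.
\end{equation}
Thus \eqref{rate} equals $I_q$, and Proposition \ref{aux} gives the theorem.\qed

\subsection{Proof of Theorem \ref{growing}}
We need to realize a prescribed spectrum in a prescribed degree. The construction uses the binary simplex code, whose nonzero words all have the same weight \cite[Chapter 1]{MWS}.

\begin{lem}\label{lift}
\begin{enumerate}
\item[(a)] Let $k\geq1$, and let $\nu$ be the empirical measure of $2^k$ real numbers with sum zero. If $2^k\mid q$ and $n\geq2q$, then $\nu=\rho_B$ for some $B\in V_{n,q}$.
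\item[(b)] Let $B\in V_{m,p}$. If $v(q)=v(p)$, $q\geq2^mp$ and $n\geq2q+m2^m$, then $\rho_B=\rho_{B'}$ for some $B'\in V_{n,q}$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $k\geq1$ and $r\geq0$, choose disjoint sets $Y_u$ of $2r$ indices, one for each nonempty $u\subseteq[k]$. This uses at most $2^{k+1}r$ indices. The matrices
$$\eta_i=\prod_{u\ni i}\Psi_{Y_u},\qquad1\leq i\leq k,$$
are commuting Hermitian involutions. They commute with every $\psi_j$ whose index lies outside the sets $Y_u$. A nonempty $R\subseteq[k]$ has odd intersection with exactly $2^{k-1}$ of the sets $u$. Hence
\begin{equation}\label{simplex}
\prod_{i\in R}\eta_i=\pm\Psi_{U(R)}\quad\text{for a set $U(R)$ with}\quad|U(R)|=2^kr.
\end{equation}

(a) Take $r=q/2^k$. The products \eqref{simplex} are traceless, so the joint spectral distribution of $(\eta_1,\dots,\eta_k)$ is uniform on $\{\pm1\}^k$. Write $\nu$ as the law of a real function $f$ on $\{\pm1\}^k$. Since $f$ has mean zero, it is a multilinear polynomial without constant term. So $B=f(\eta_1,\dots,\eta_k)$ lies in $V_{n,q}$ by \eqref{simplex}, and $\rho_B=\nu$.

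(b) Since $v(q)=v(p)$, there is an odd $\ell$ with $1\leq\ell<2^m$ and $\ell p\equiv q\pmod{2^m}$. Write $q=\ell p+2^mr$ with $r\geq0$, and construct $\eta_1,\dots,\eta_m$ with $k=m$ and this $r$. Choose further disjoint sets $X_1,\dots,X_m$ of $\ell$ indices each, and put $\psi_i'=\Psi_{X_i}\eta_i$. At most $2q+m2^m$ indices have been used.

Because $\ell$ is odd, the $\psi_i'$ are anticommuting Hermitian involutions. So $\psi_i\mapsto\psi_i'$ extends to a unital $*$-homomorphism. By \eqref{simplex}, it sends $\Psi_R$, for $R\neq\emptyset$, to a unimodular multiple of some $\Psi_U$ with $|U|=\ell|R|+2^mr>0$. The multiple is $\pm1$ since both matrices are Hermitian. Thus the homomorphism preserves $\tau$ and maps $V_{m,p}$ into $V_{n,q}$. The image $B'$ of $B$ has the same moments as $B$, so $\rho_{B'}=\rho_B$.
\end{proof}

We now check (E1) and (E2) for $\cE=\cE_v$.

Let $v<\infty$, so that $v(q_n)=v$ for large $n$. Then (E1) is immediate from \eqref{Ev}. If $\cE_v(\nu)<\infty$, choose $B^j\in V_{m_j,p_j}$ with $v(p_j)=v$, $\rho_{B^j}\to\nu$ and $\|B^j\|^2\to\cE_v(\nu)$. Since $q_n\to\infty$ and $n/q_n\to\infty$, Lemma \ref{lift}(b) realizes each $\rho_{B^j}$ in $V_{n,q_n}$ for all large $n$. The norm of a Hamiltonian is determined by its spectral measure. So letting $j\to\infty$ slowly with $n$ gives (E2).

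Let $v=\infty$. A weak limit of centered measures with second moments at most $M$ is centered and has second moment at most $M$. This gives (E1), and it also shows that $\cE_{v'}\geq\cE_\infty$ for every finite $v'$. Now let $\nu$ be centered with $m_2(\nu)<\infty$. Average its quantile function over the dyadic subintervals of $(0,1)$ of length $2^{-k}$, and let $\nu_k$ be the law of the result. These averages converge in $L^2(0,1)$, so $\nu_k\to\nu$ and $m_2(\nu_k)\to m_2(\nu)$. By Lemma \ref{lift}(a), each $\nu_k$ is realized in $V_{n,q_n}$ for all large $n$. This gives (E2).

The LDP now follows from Proposition \ref{aux}. To evaluate the rate function, we show that for every finite $v$,
\begin{equation}\label{sym}
\cE_v(\nu)=m_2(\nu)\qquad\text{if $\nu$ is symmetric and $m_2(\nu)<\infty$}.
\end{equation}
For $k>v$, Lemma \ref{lift}(a) gives $B$ of degree $2^k$ with $\rho_B=\nu_k$. Let $X$ be a set of $2^v$ new indices. Then $\Psi_X$ commutes with $B$, and $\Psi_XB$ is a Hamiltonian of degree $p=2^k+2^v$ with $v(p)=v$. Its even moments are those of $B$, and its odd moments vanish. So its spectral measure is the symmetrization of $\nu_k$. Letting $k\to\infty$ gives $\cE_v(\nu)\leq m_2(\nu)$. The reverse inequality is $\cE_v\geq\cE_\infty$.

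Since $\cE_v\geq\cE_\infty$, the rate $I^{(v)}(\mu)$ is infinite unless $\mu$ is centered with finite variance. By (P3), $\cE_0$ and $\cE_1$ are infinite at non-symmetric measures, and hence so are $I^{(0)}$ and $I^{(1)}$.

For odd $q$, a symmetric $\mu$ has the form $T_s\nu$ with $\nu$ symmetric exactly when $s\leq\dist(0,\supp\mu)^2$. With \eqref{cost} and \eqref{sym}, this proves (a).

For even $q$, suppose that $\mu=\nu*\gamma_s$ is centered with finite variance. Then so is $\nu$. If $\mu$ is symmetric, then $\chi_\nu(t)=e^{st^2/2}\chi_\mu(t)$ is real, so $\nu$ is symmetric. With \eqref{cost} and \eqref{sym}, this proves (b), (c) and the first assertion of (d).

Finally, let $v\geq2$ and $\nu=\frac14\delta_3+\frac34\delta_{-1}$. Lemma \ref{lift}(a) with $k=2$ gives $\cE_v(\nu)=3$. So $I^{(v)}(\nu*\gamma_1)\leq3/2$, while $\nu*\gamma_1$ has third moment $6$ and is not symmetric.\qed

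\section{Concentration of measure theorem for $q_n^2/n\to0$}
Every subsequence of $(q_n)$ has a further subsequence covered by Theorem \ref{fixed} or Theorem \ref{growing}. So it suffices to prove Theorem \ref{cmt} when the LDP holds with a rate function of the form \eqref{rate}. We use only that $\cE\geq\cE_\infty$ and $\cE(\delta_0)=0$, which hold in all cases. Put
$$g(x)=\frac12h\big((1+x)^2\big)=x+\frac{x^2}2-\ln(1+x),\qquad x>-1.$$

\subsection{Proof of Theorem \ref{cmt}(a)}
The function $g$ is convex, it is increasing on $[0,\infty)$, and $g(x)\geq g(|x|)$. Let $\mu=T_s\nu$ with $s>0$ and $\cE(\nu)<\infty$, and let $X$ have law $\mu$. Then $|X|\geq\sqrt s$, and the sign of $X$ has law $\rho_\infty$. Hence $d_{BL}(\mu,\rho_\infty)\leq\e\big||X|-1\big|$. By \eqref{cost} and Jensen's inequality,
$$\frac{\cE(\nu)+h(s)}2\geq\e\Big[\frac{X^2-1}2-\ln|X|\Big]=\e\,g(|X|-1)\geq g\big(d_{BL}(\mu,\rho_\infty)\big).$$
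So $I\geq g(a)$ on the closed set $\{\mu:d_{BL}(\mu,\rho_\infty)\geq a\}$, which gives the upper bound.

For $a<a'<2$, let $\mu=T_{(1+a')^2}\delta_0=\frac12(\delta_{1+a'}+\delta_{-1-a'})$. Then $I(\mu)\leq g(a')$. The test function $\min(||x|-1|,2)-1$ shows that $d_{BL}(\mu,\rho_\infty)\geq a'>a$. Letting $a'\to a$ gives the lower bound.\qed

\subsection{Proof of Theorem \ref{cmt}(b)}
All implied constants below are universal. Let $|f|\leq1$ and $1/2\leq r\leq2$. Differentiating the Gaussian density shows that $\e f(x+r\xi)$ has bounded second derivatives in $x$ and in $r$. Its derivative in $r$ at $(x,r)=(0,1)$ is $\e[(\xi^2-1)f(\xi)]$. By Taylor's formula, every centered $\nu$ therefore satisfies
\begin{equation}\label{taylor}
d_{BL}(\nu*\gamma_{r^2},\gamma_1)=\kappa|r-1|+O\big(|r-1|^2+m_2(\nu)\big).
\end{equation}
We also have $\frac12h(r^2)=g(r-1)=(r-1)^2+O(|r-1|^3)$.

Suppose that $I(\mu)<\delta^2$ with $\delta>0$ small. Then $\mu=\nu*\gamma_{r^2}$, where $\nu$ is centered, $m_2(\nu)\leq2\delta^2$ and $|r-1|\leq\delta+O(\delta^2)$. By \eqref{taylor}, $d_{BL}(\mu,\gamma_1)\leq\kappa\delta+O(\delta^2)$. Take $\delta=a/\kappa-C_1a^2$ with a large universal constant $C_1$. For small $a$ the last bound is less than $a$. Hence $I\geq a^2/\kappa^2-O(a^3)$ on $\{\mu:d_{BL}(\mu,\gamma_1)\geq a\}$.

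Conversely, let $r=1+a/\kappa+C_1a^2$. For small $a$, \eqref{taylor} gives $d_{BL}(\gamma_{r^2},\gamma_1)>a$, while $I(\gamma_{r^2})\leq g(r-1)=a^2/\kappa^2+O(a^3)$. The upper and lower bounds of the LDP complete the proof.\qed

\end{document}
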